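\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}

\begin{document}

\title[Translates of one function in $L_p(\R)$]{A short proof of the Odell--Sari--Schlumprecht--Zheng theorem on translates in $L_p(\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Odell, Sari, Schlumprecht and Zheng proved that a bounded minimal system of translates in $L_1(\R)$ spans a space that embeds almost isometrically into $\ell_1$. They also proved that the span of an unconditional basic sequence of translates in $L_p(\R)$ embeds into $\ell_p$ when $p\le4$, and can contain $L_p$ when $p>4$. We give a short proof of their theorem. The embeddings come from one elementary step: at each point $t$, round the sequence $(f(t-\lambda_i))_i$ to a finitely supported rational sequence. The argument also gives a sharp integrability condition for $p>4$.
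\end{abstract}

\maketitle

\section{Introduction}

Scalars are real, as in \cite{OSSZ}. We write $\|\cdot\|_p$ for norms of functions and $|\cdot|_p$ for norms of sequences. The space of finitely supported sequences is $c_{00}$, and coefficient sequences $a,c$ always belong to it.

Let $1\le p<\infty$ and $0\ne f\in L_p(\R)$. Given real numbers $\lambda_i$, put $f_i=f(\cdot-\lambda_i)$, and let $X$ be the closed span of $(f_i)$ in $L_p(\R)$. The sequence $(f_i)$ is a \emph{bounded minimal system} if there is $M<\infty$ such that
\begin{equation}\label{min}
|a|_\infty\le M\Big\|\sum_i a_if_i\Big\|_p\qquad(a\in c_{00}).
\end{equation}
It is \emph{$K$-unconditional} if $\|\sum\pm a_if_i\|_p\le K\|\sum a_if_i\|_p$ for all $a$ and all signs. It is an unconditional basic sequence exactly when this holds for some $K$, and then \eqref{min} holds with $M=K/\|f\|_p$. The \emph{distortion} of a linear embedding $T$ is $\|T\|\,\|T^{-1}\|$.

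The main theorem of \cite{OSSZ} consists of the following four assertions (Corollaries 2.4 and 2.10 and Theorems 2.11 and 2.14 there). Numbering in \cite{OSSZ,FOSZ} refers to the arXiv versions.

\begin{theorem}[Odell--Sari--Schlumprecht--Zheng]\label{main}\leavevmode
\begin{enumerate}
\item[(a)] If $p=1$ and $(f_i)$ is a bounded minimal system, then for every $\varepsilon>0$ the space $X$ embeds into $\ell_1$ with distortion at most $1+\varepsilon$.
\item[(b)] If $1\le p\le2$ and $(f_i)$ is unconditional, then $(f_i)$ is equivalent to the unit vector basis of $\ell_p$.
\item[(c)] If $2<p\le4$ and $(f_i)$ is unconditional, then $X$ embeds isomorphically into $\ell_p$.
\item[(d)] If $4<p<\infty$, there are $f\in L_p(\R)$ and integers $\lambda_i$ such that $(f_i)$ is unconditional and $L_p(\R)$ embeds isomorphically into $X$.
\end{enumerate}
\end{theorem}

\subsection*{Previous proofs}
In \cite{OSSZ}, part (a) is proved by an inductive choice of blocks, intervals and partitions. Part (c) is proved by contradiction. It relies on the Johnson--Odell theorem \cite{JO} that a subspace of $L_p$, $p>2$, which contains no copy of $\ell_2$ embeds into $\ell_p$.

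The simplest treatment that I know is due to Freeman, Odell, Schlumprecht and Zs\'ak \cite[Propositions 5.1--5.3]{FOSZ}. It avoids the Johnson--Odell theorem and proves (c) in three stages.
\begin{enumerate}
\item[1.] Replace $(f_i)$ by a block basis of the Haar system whose terms have nearly the same absolute values. The two sequences are equivalent by an observation of Schechtman \cite{S}. This uses the unconditionality of the Haar system and the square function inequality.
\item[2.] Use upper $\ell_2$ and lower $\ell_p$ estimates to show that restriction to a bounded interval is a compact operator on the new span.
\item[3.] Use compactness to construct a conditional expectation that is close to the identity on that span.
\end{enumerate}
Part (a) likewise follows from compactness of the restriction operators and stage 3. Later work on frames and bases of translates includes \cite{BC,LTs} and the construction in \cite{FLT} of Schauder bases of translates for $L_p(\R)$, $p\ge2$. I know of no further simplification of (a) or (c).

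\subsection*{What is new}
The main contribution is a direct proof of (a) and (c), in which the three stages above are replaced by pointwise rounding (Lemma~\ref{round}). The proof uses no Haar system, block bases, compact operators, conditional expectations or structure theory of $L_p$. Its estimates need only H\"older's inequality and the second and fourth moments of a sum of random signs. It also yields Proposition~\ref{extra}, which improves \cite[Proposition 2.15]{OSSZ} and is sharp in the exponent.

Parts (b) and (d) are proved in full as well, with less novelty. For (b) we write out the short averaging argument behind \cite[Lemma 2]{JO}. For (d) we use the construction of \cite{OSSZ} with Gaussian variables and explicit weights, which reduces its verification to one exact identity. Apart from basic measure theory and probability, the only result quoted in the proof of Theorem~\ref{main} is Paley's classical inequality for the Haar system. It is also used in \cite{OSSZ}, and here it enters only in the last step of (d).

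Several ingredients are borrowed. Approximation by countably valued functions is the standard step in Pettis's measurability theorem, and its use in (a) resembles the Lewis--Stegall factorization through $\ell_1$; see \cite[Chapters II and III]{DU}. Attaching random signs to an unconditional sequence is also standard. The H\"older estimate responsible for the threshold $4$ appears in \cite{OSSZ}. There it is applied to the norms of restricted functions, and here to their values at a point.

\section{Two lemmas}

Throughout, $F(t)=(f_i(t))_i$. The first lemma is well known \cite{OZ,OSSZ}.

\begin{lemma}\label{sep}
If the translates $(f_i)$ satisfy \eqref{min}, then $\delta=\inf_{i\ne j}|\lambda_i-\lambda_j|>0$. If $\delta>0$ and $f\in L_q(\R)$, where $1\le q<\infty$, then $F(t)\in\ell_q$ for almost every $t$.
\end{lemma}

\begin{proof}
For $i\ne j$ we have $\|f-f(\cdot+\lambda_i-\lambda_j)\|_p=\|f_i-f_j\|_p\ge1/M$. Since translation is continuous in $L_p$, this gives $\delta>0$. If $I$ is any half-open interval of length $\delta$, the intervals $I-\lambda_i$ are disjoint, so $\int_I\sum_i|f_i|^q\le\|f\|_q^q<\infty$.
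\end{proof}

\begin{lemma}[Rounding]\label{round}
Let $1\le p,q<\infty$ and $\eta>0$. Let $(f_i)$ be any sequence in $L_p(\R)$ with $F(t)\in\ell_q$ almost everywhere. Then there is a measurable map $G=(g_i)\colon\R\to c_{00}$, taking only countably many values, such that
\[
\int_\R|F(t)-G(t)|_q^p\,dt\le\eta^p .
\]
In particular, each $g_i$ belongs to $L_p(\R)$.
\end{lemma}

\begin{proof}
Enumerate the finitely supported rational sequences as $v_1,v_2,\dots$; they are dense in $\ell_q$. Fix a function $w>0$ with $\|w\|_p=\eta$. Let $G(t)$ be the first $v_k$ with $|F(t)-v_k|_q<w(t)$, and put $G(t)=0$ on the null set where there is none. Each of these inequalities defines a measurable set, so $G$ is measurable.
\end{proof}

We pass to $\ell_p$ by the following observation.
\begin{itemize}
\item[$(*)$] Fix a countable measurable partition of a measure space $(\Omega,\nu)$. The functions in $L_p(\nu)$ that are constant on each cell form a space that embeds isometrically into $\ell_p$.
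\end{itemize}
Indeed, if $u$ has value $u_A$ on the cell $A$, send $u$ to $(\nu(A)^{1/p}u_A)_A$, where $A$ runs over the cells of finite positive measure. On cells of infinite measure $u$ must vanish.

\section{Proof of (a), (b) and (c)}

We may assume that $\|f\|_p=1$. By \eqref{min} the $f_i$ are linearly independent. It suffices to define each embedding on their linear span and extend it by continuity.

\begin{proof}[Proof of (a)]
By Lemma~\ref{sep}, we can apply Lemma~\ref{round} with $p=q=1$ and any $\eta<1/M$. Then
\[
\Big\|\sum_i a_if_i-\sum_i a_ig_i\Big\|_1
\le|a|_\infty\int_\R|F(t)-G(t)|_1\,dt
\le M\eta\,\Big\|\sum_i a_if_i\Big\|_1 .
\]
Thus the map $\sum a_if_i\mapsto\sum a_ig_i$ has distortion at most $(1+M\eta)/(1-M\eta)$, which tends to $1$ as $\eta\to0$. Every function in its range is constant on each of the countably many level sets of $G$. Now apply $(*)$.
\end{proof}

For (b) and (c), let $D=\{-1,1\}^{\mathbb N}$ carry the uniform product probability, with expectation $\E$. Define $R_Fa\in L_p(\R\times D)$ by
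\[
(R_Fa)(t,\omega)=\sum_i\omega_ia_if_i(t).
\]
If $(f_i)$ is $K$-unconditional, then integrating first in $t$ gives
\begin{equation}\label{unc}
K^{-1}\Big\|\sum_i a_if_i\Big\|_p\le\|R_Fa\|_p\le K\Big\|\sum_i a_if_i\Big\|_p .
\end{equation}
For the random sum $Z=\sum_i\omega_ic_i$, direct expansion gives
\[
\E(\omega_jZ)=c_j,\qquad \E Z^2=|c|_2^2,\qquad \E Z^4=3|c|_2^4-2|c|_4^4 .
\]
Since $\|Z\|_p$ increases with $p$ and $|c|_p$ decreases with $p$, it follows that
\begin{align}
|c|_\infty&\le\|Z\|_p\le|c|_p &&(1\le p\le2),\label{low}\\
|c|_p&\le\|Z\|_p\le2|c|_2 &&(2\le p\le4).\label{high}
\end{align}

\begin{proof}[Proof of (b)]
With $\delta$ as in Lemma~\ref{sep}, choose a half-open interval $I$ of length $\delta$ such that $\kappa=\int_I|f|^p>0$. The intervals $I+\lambda_j$ are disjoint. Applying \eqref{low} to $c_i=a_if_i(t)$ and integrating, we obtain
\[
\kappa|a|_p^p=\sum_j\int_{I+\lambda_j}|a_jf_j|^p
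\le\|R_Fa\|_p^p\le\int_\R\sum_i|a_if_i|^p=|a|_p^p .
\]
Together with \eqref{unc}, this proves (b).
\end{proof}

\begin{proof}[Proof of (c)]
By Lemma~\ref{sep}, we can apply Lemma~\ref{round} with $q=p$ and any $\eta<1/2$. Put $(R_Ga)(t,\omega)=\sum_i\omega_ia_ig_i(t)$. Since $p\le4$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
|(a_ib_i)_i|_2\le|a|_4|b|_4\le|a|_p|b|_p\qquad(b\in\ell_p).
\end{equation}
At each point $t$, use the upper bound in \eqref{high}, followed by \eqref{CS} with $b=F(t)-G(t)$. This gives
\[
\|R_Fa-R_Ga\|_p\le2|a|_p\Big(\int_\R|F(t)-G(t)|_p^p\,dt\Big)^{1/p}\le2\eta|a|_p .
\]
The lower bound in \eqref{high} gives $|a|_p^p=\int_\R\sum_i|a_if_i|^p\le\|R_Fa\|_p^p$. Hence
\[
\|R_Fa-R_Ga\|_p\le2\eta\,\|R_Fa\|_p .
\]
By \eqref{unc}, the map $\sum a_if_i\mapsto R_Ga$ is therefore an embedding with distortion at most $K^2(1+2\eta)/(1-2\eta)$.

For each value $v$ of $G$, split $\{G=v\}\times D$ into finitely many cells according to the signs $\omega_i$ with $v(i)\ne0$. These cells form a countable partition of $\R\times D$ that does not depend on $a$. On each cell, $R_Ga$ has the constant value $\sum_i\omega_ia_iv(i)$. Now apply $(*)$.
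\end{proof}

\section{Proof of (d)}\label{example}

Let $(h_n)_{n\ge0}$ be the Haar basis of $L_p[0,1]$, normalized so that $\|h_n\|_p=1$, and put
\[
S(c)=\Big\|\Big(\sum_n c_n^2h_n^2\Big)^{1/2}\Big\|_p .
\]
Paley's inequality \cite{P} (see also \cite[Section 2.c]{LT}) states that for $1<p<\infty$ there is $C_p$ such that
\begin{equation}\label{paley}
C_p^{-1}S(c)\le\Big\|\sum_n c_nh_n\Big\|_p\le C_pS(c)\qquad(c\in c_{00}).
\end{equation}

Let $p>4$ and define $s$ by $1/p+1/s=1/2$, so that $s<4<p$. On the probability space $[0,1)$ take independent random variables $U,\gamma_1,\gamma_2,\dots$, where $U$ is uniform on $[0,1)$ and each $\gamma_j$ is a centered Gaussian with $\|\gamma_j\|_p=1$. Since $\sum c_j\gamma_j$ has the same distribution as $|c|_2\gamma_1$, its $L_p$ norm is exactly $|c|_2$.

For $n\ge0$ let $J_n=\{2^n,\dots,2^{n+1}-1\}$. Define
\[
u_j=2^{-n/s}h_n(U)\gamma_j\quad(j\in J_n),\qquad f=\sum_{j\ge1}u_j(\cdot-2^j),
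\]
where each $u_j$ is extended by zero outside $[0,1)$. The summands have disjoint supports and $\|u_j\|_p=2^{-n/s}$, so
\[
\|f\|_p^p=\sum_{n\ge0}2^{n(1-p/s)}<\infty .
\]

Take $\lambda_j=-2^j$. Then $f_j=u_j+d_j$, where
\[
d_j=\sum_{k\ne j}u_k\big(\cdot-(2^k-2^j)\big),\qquad \|d_j\|_p\le\|f\|_p .
\]
For $k\ne j$ the integer $2^k-2^j$ is nonzero, and its sign and binary expansion determine $(k,j)$. So the $d_j$ have pairwise disjoint supports and vanish on $[0,1)$. Computing the integral over $[0,1)$ by conditioning on $U$, we obtain the identity
\begin{equation}\label{id}
\Big\|\sum_j a_jf_j\Big\|_p^p
=\int_0^1\Big(\sum_n2^{-2n/s}h_n^2\sum_{j\in J_n}a_j^2\Big)^{p/2}
+\sum_j|a_j|^p\|d_j\|_p^p .
\end{equation}
The right side depends only on the numbers $|a_j|$, so $(f_j)$ is $1$-unconditional.

Put $x_n=2^{-n/p}\sum_{j\in J_n}f_j$, and apply \eqref{id} with $a_j=2^{-n/p}c_n$ for $j\in J_n$. The first term equals $S(c)^p$, because $2^{-2n/s}\,2^n\,2^{-2n/p}=1$. The second term is at most $\|f\|_p^p|c|_p^p$. Moreover $|c|_p^p=\int_0^1\sum_n|c_nh_n|^p\le S(c)^p$, since $p\ge2$. Therefore
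\[
S(c)^p\le\Big\|\sum_n c_nx_n\Big\|_p^p\le\big(1+\|f\|_p^p\big)S(c)^p .
\]
By \eqref{paley}, the map $h_n\mapsto x_n$ extends to an isomorphic embedding of $L_p[0,1]$ into $X$. As $L_p[0,1]$ is isometric to $L_p(\R)$, the proof of Theorem~\ref{main} is complete.\qed

\section{Complements}

Nothing in this section is needed for Theorem~\ref{main}.

\subsection*{Frames in $L_1$}
Corollary 2.4 of \cite{OSSZ} also gives the conclusion of (a) when $\delta>0$ and $(f_i,f_i^*)$ is a Schauder frame for $X$. This means that $f_i^*\in X^*$ and $x=\sum_i f_i^*(x)f_i$ for all $x\in X$. The same proof applies.

Indeed, $f_i^*(x)\to0$ for every $x$, so $M=\sup_i\|f_i^*\|$ is finite by the uniform boundedness principle. Lemmas~\ref{sep} and~\ref{round} give $G$ with $\sum_i\|f_i-g_i\|_1\le\eta$. Hence the series
\[
Tx=\sum_i f_i^*(x)g_i=x-\sum_i f_i^*(x)(f_i-g_i)
\]
converges in $L_1$, and $\|Tx-x\|_1\le M\eta\|x\|_1$. The range of $T$ lies in the closed span of $(g_i)$, which embeds isometrically into $\ell_1$ by $(*)$.

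\subsection*{A sharp condition for $p>4$}

\begin{proposition}\label{extra}
Let $2<p<\infty$ and $s=2p/(p-2)$.
\begin{enumerate}
\item[(i)] Let $(f_i)$ be any normalized $K$-unconditional sequence in $L_p(\R)$ such that $\sum_i|f_i(t)|^s<\infty$ almost everywhere. Then for every $\varepsilon>0$ its closed span embeds into $\ell_p$ with distortion at most $K^2+\varepsilon$.
\item[(ii)] The same conclusion holds for every $K$-unconditional sequence in $L_p(\R)$ of translates of a function $f\in L_p(\R)\cap L_s(\R)$.
\item[(iii)] For $p>4$, the exponent $s$ in (ii) cannot be replaced by any $q\in(s,p]$. There is a function that belongs to $L_q(\R)$ for all such $q$, and whose full system of integer translates is $1$-unconditional in $L_p(\R)$ and spans a space containing an isomorphic copy of $L_p(\R)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Repeat the proof of (c), applying Lemma~\ref{round} with $q=s$. The lower bound in \eqref{high} holds for every $p\ge2$. Replace the upper bound by Khintchine's inequality $\|Z\|_p\le B_p|c|_2$, where $B_p$ depends only on $p$. Replace \eqref{CS} by H\"older's inequality $|(a_ib_i)_i|_2\le|a|_p|b|_s$. We obtain $\|R_Fa-R_Ga\|_p\le B_p\eta\|R_Fa\|_p$. For small $\eta$, the rest of the proof is unchanged.

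(ii) Normalize $f$, and combine (i) with Lemma~\ref{sep} for $q=s$.

(iii) Take $f$ from Section~\ref{example}. For $s<q\le p$ we have $\|u_j\|_q\le\|u_j\|_p$, so $\|f\|_q^q\le\sum_n2^{n(1-q/s)}<\infty$. For $m\in\Z$ and $t\in[0,1)$,
\[
\sum_{\lambda\in\Z}a_\lambda f(m+t-\lambda)=\sum_{j\ge1}a_{m-2^j}\,u_j(t).
\]
By conditioning on $U$, the $L_p[0,1)$ norm of the right side depends only on the numbers $|a_\lambda|$. Summing the $p$th powers over $m$ proves $1$-unconditionality. The span contains the vectors $x_n$, and hence a copy of $L_p(\R)$. It cannot embed into $\ell_p$, since $L_p$ contains a copy of $\ell_2$ and $\ell_p$ does not.
\end{proof}

For $p>4$, \cite[Proposition 2.15]{OSSZ} obtains an embedding into $\ell_p$ under either of two hypotheses, treated separately: $f\in L_2(\R)$, or $\sum_{n\in\Z}\|f\mathbf 1_{[n-1,n]}\|_p^s<\infty$. Since $2<s<p$, each of them implies $f\in L_s(\R)$. Both cases are therefore contained in (ii).

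\end{document}
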